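\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title{Spectral Low Rank Approximation in Input Sparsity Time\\
from Sparse Singular Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woodruff and Yasuda showed that if the top $k$ singular vectors of $A\in\R^{n\times d}$ are $s$-sparse, then a rank $k$ approximation with $(1+\eps)$ spectral norm error can be found in time $\tilde O(\nnz(A)/\sqrt\eps+n/\eps+\poly(s,k,1/\eps))$. We improve this theorem in two ways.
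\begin{enumerate}[label={(\arabic*)}]
\item Under the same hypothesis, we obtain the input sparsity running time $O(\nnz(A)+\min\{n,d\}s^6/\eps^3)+\poly(s,k,1/\eps)$. The leading term is optimal, and the rank $k$ subspace is found deterministically. In contrast, we show that methods based on matrix-vector products need $\Omega(\min\{s,1/\sqrt\eps\})$ products.
\item In time $\tilde O(\nnz(A)/\sqrt\eps+\poly(s,k,1/\eps))$, we need only that the right singular vectors are approximately sparse. The tolerance is independent of the dimensions and the rank, and is optimal up to a constant factor for algorithms with sparse output. This answers a question of Woodruff and Yasuda.
\end{enumerate}
\end{abstract}

\section{Introduction}

Given $A\in\R^{n\times d}$ and a rank $k$, the low rank approximation problem asks for a rank $k$ matrix that is nearly as close to $A$ as the truncated singular value decomposition (SVD) $A_k$. For the Frobenius norm, this can be done in \emph{input sparsity time}, meaning $O(\nnz(A))+(n+d)\poly(k/\eps)$ operations \cite{CW13}. Whether the same is possible for the spectral norm is a well-known open problem \cite{Woo14}. Block Krylov iteration solves the spectral problem with $\tilde O(k/\sqrt\eps)$ matrix-vector products \cite{MM15}, and this number of products is now known to be optimal up to logarithmic factors \cite{BN23,ZWZ26}.

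In applications such as quantum many-body physics, the leading singular vectors are often concentrated on few coordinates \cite{HBCY21,HMWW26}. Woodruff and Yasuda \cite{WY22} proved that this structure makes the spectral problem easier. Their hypothesis is the following.

\begin{definition}[Sparse singular vectors]\label{def:sparse}
A matrix $A$ has \emph{$s$-sparse top $k$ singular vectors} if it has an SVD $A=\sum_j\sigma_ju_jv_j^\top$, with $\sigma_1\ge\sigma_2\ge\cdots$, in which each of $u_1,v_1,\dots,u_k,v_k$ has at most $s$ nonzero entries.
\end{definition}

Nothing is assumed about spectral gaps, the ratio $\sigma_1/\sigma_{k+1}$, or the other singular vectors.

\subsection{Input Sparsity Time for Sparse Singular Vectors}

For such matrices, the main theorem of \cite{WY22} gives a $(1+\eps)$ spectral approximation in time
\[
O\left(\frac{\nnz(A)}{\sqrt\eps}+\frac n\eps\right)\log\frac{sk\rank(A)\log n}{\eps}+\poly(s,k,1/\eps,\log n).
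\]
We are not aware of any later improvement. Our main result removes every factor multiplying $\nnz(A)$.

\begin{theorem}[Input sparsity time]\label{thm:main}
Let $A\in\R^{n\times d}$ have $s$-sparse top $k$ singular vectors, and let $\eps\in(0,1)$. There is a deterministic algorithm which outputs $Z\in\R^{d\times k}$, with orthonormal columns and $\poly(s,k,1/\eps)$ nonzero rows, such that
\[
\|A-AZZ^\top\|_2^2\le(1+\eps)\|A-A_k\|_2^2
\]
in time
\[
O\left(\nnz(A)+\min\{n,d\}\frac{s^6}{\eps^3}\right)+\poly(s,k,1/\eps).
\]
In the same time, a randomized algorithm outputs a matrix $\hat A$ of rank at most $k$, with $\poly(s,k,1/\eps)$ nonzero entries, such that $\|A-\hat A\|_2^2\le(1+\eps)\|A-A_k\|_2^2$ with probability at least $0.99$.
\end{theorem}

For example, if $A$ is a dense $n\times n$ matrix and $s,k,1/\eps\le n^c$ for a small constant $c$, the running time drops from $O(n^2\log n/\sqrt\eps)$ to $O(n^2)$.

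\begin{remark}[What remains open]
We do not obtain the bound $O(\nnz(A))+\poly(s,k,1/\eps)$ when $\nnz(A)$ is much smaller than $\min\{n,d\}s^6/\eps^3$. There is an obstacle to doing so. Every block diagonal matrix with $s\times s$ blocks satisfies Definition \ref{def:sparse}. Such a bound would therefore locate the top singular value among $\poly(s)$ \emph{arbitrary} $s\times s$ matrices, given a relative gap of $1/\poly(s)$, in time linear in their total number of nonzeros. We know of no such algorithm. Nor do we resolve the problem of \cite{Woo14} for general matrices.
\end{remark}

\subsubsection{Overview of Techniques}

As in \cite{HBCY21,WY22}, we find a small submatrix that nearly contains the important singular vectors and take its SVD. The difference is in how the submatrix is found. We pass to the symmetric matrix $M$ with off-diagonal blocks $A$ and $A^\top$. All but $2sk$ of its columns have norm at most $\sigma_{k+1}$, and so have few large entries. Apart from a constant number of passes, we work with lists of these entries and with small submatrices.

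The first step finds a small set $H$ that meets every important eigenvector. If $Mz=\lambda z$, then $z(i)=\langle z,e_i-(I-M/\lambda)x\rangle$ for every $x$. Thus an $x$ that makes this residual small in $\ell_\infty$ certifies that $i$ is not the largest coordinate of a sparse eigenvector with eigenvalue $\lambda$. We look for such an $x$ by coordinate updates while gradually lowering $\lambda$. A single potential function shows that $O(s^2/\eps)$ updates produce either certificates for all relevant $\lambda$, or a sparse vector with large Rayleigh quotient. The second outcome is rare, and when it occurs we add the support of the vector to $H$.

The second step extends $H$ to the full supports. Deflation is problematic here, because subtracting approximate eigenvectors can destroy sparsity. Instead, we apply the resolvent of $M$ at a complex shift $\lambda+\eta\sqrt{-1}$, with an $\ell_1$ penalty that keeps the solution sparse. The penalty enters only the real part of the resulting energy identity. The imaginary part then forces the solution to lie almost entirely in the top eigenspace. This gives a local search with no false positives, which therefore adds at most $2sk$ coordinates for each shift.

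The algorithm never approximates $\sigma_{k+1}$. The proof is in Section \ref{sec:exact}.

\subsection{Krylov Methods for Approximately Sparse Singular Vectors}

\subsubsection{Upper Bounds}

Woodruff and Yasuda observe that their algorithm tolerates a tail of size $\frac{\eps}{k\sqrt{\rank(A)}}\frac{\sigma_{k+1}}{\sigma_j}$ in each of $u_j$ and $v_j$, and ask for algorithms under weaker assumptions. Our second result needs no assumption on $u_j$, and has no dependence on the rank in its assumption on $v_j$. It also removes the $n/\eps$ term from their running time.

\begin{theorem}[Approximate one-sided sparsity]\label{thm:robust}
Let $0<\eps\le10^{-3}$ and $m\ge k$. Suppose that some unknown set $K\subseteq[d]$ of at most $m$ columns satisfies
\begin{equation}\label{eq:hyp}
\|A_kP_{\ov K}\|_2^2\le\eps\|A-A_k\|_2^2,
\end{equation}
where $P_{\ov K}$ is the projection onto the coordinates outside $K$. There is an algorithm which outputs $Z\in\R^{d\times k}$, with orthonormal columns and $\poly(m,1/\eps,\log d)$ nonzero rows, such that $\|A-AZZ^\top\|_2^2\le(1+O(\eps))\|A-A_k\|_2^2$ with probability at least $0.99$, in time
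\[
O\left(\nnz(A)\left(\frac1{\sqrt\eps}+\log m\right)\log d\right)+\poly(m,1/\eps,\log d).
\]
\end{theorem}

Condition \eqref{eq:hyp} holds with $m=sk$ if each $v_j$, $j\le k$, is within distance $\sqrt{\eps/k}\,\sigma_{k+1}/\sigma_j$ of an $s$-sparse vector. Under Definition \ref{def:sparse} we can again output a sparse matrix $\hat A$ (Corollary \ref{cor:explicit}).

\begin{remark}[The tolerance is optimal]
Let $k=1$ and $A=(I+vv^\top)^{1/2}$, where $v$ is a unit vector with $v(1)^2=1-\eps/2$ and all other entries equal. Then $\sigma_2=1$, and \eqref{eq:hyp} is an equality for $K=\{1\}$. If $Z$ has at most $(d-1)/2$ nonzero rows, then $v$ has squared mass at least $\eps/4$ outside them, so $\|A-AZZ^\top\|_2^2\ge1+\eps/4$.
\end{remark}

\begin{table}[h]
\centering
\begin{tabular}{lll}
Result & Singular vectors & Running time\\
\hline
\cite{MM15} & arbitrary & $\tilde O(\nnz(A)k/\sqrt\eps+n\poly(k/\eps))$\\
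\cite{WY22} & sparse on both sides & $\tilde O(\nnz(A)/\sqrt\eps+n/\eps)$\\
Theorem \ref{thm:main} & sparse on both sides & $O(\nnz(A)+\min\{n,d\}s^6/\eps^3)$\\
Theorem \ref{thm:robust} & approximately sparse on one side & $\tilde O(\nnz(A)/\sqrt\eps)$
\end{tabular}
\caption{Spectral low rank approximation, omitting additive $\poly(s,k,1/\eps,\log(nd))$ terms.}
\end{table}

The polynomials used in \cite{WY22} grow rapidly above $\sigma_{k+1}$, so the tail of one singular vector can hide the support of another. We instead use bounded polynomials and lower the error one scale at a time, applying them to the residual of the current solution. The proof is in Section \ref{sec:robust}.

\subsubsection{Lower Bounds}

The algorithm of \cite{WY22} multiplies $A$ and $A^\top$ by vectors and reads a small submatrix. No algorithm of this kind can achieve Theorem \ref{thm:main}, if each product is charged $\nnz(A)$.

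\begin{theorem}\label{thm:lb}
Let $k=1$ and $Q\ge1$, and let $\min\{s,1/\sqrt\eps\}$ exceed a sufficiently large constant. There is an $n=O(s(Q+1/\eps))$ with the following property. Suppose that an algorithm reads at most $Q$ rows and columns of $A\in\R^{n\times n}$, and otherwise accesses $A$ only by multiplying $A$ or $A^\top$ by vectors. If for every $A$ with $s$-sparse top singular vectors it outputs a unit vector $z$ with $\|A-Azz^\top\|_2\le(1+\eps)\sigma_2$ with probability at least $2/3$, then it uses $\Omega(\min\{s,1/\sqrt\eps\})$ products.
\end{theorem}

This is a block diagonal adaptation of the Wishart argument of \cite{BHSW20}. It is proved in Section \ref{sec:lb}.

\subsection{Other Related Work}

\paragraph{Sparse eigenvectors and sparse PCA.}
The truncated power method is due to Yuan and Zhang \cite{YZ13}. Kumar, Sarkar, Tian and Zhang \cite{KSTZ26} restart it from every coordinate in order to recover a sparse leading eigenvector of a covariance matrix. Haj\l{}asz, Musco, Weare and Webber \cite{HMWW26} show that it runs in dimension-independent time, given sparse columns and a good starting vector. These guarantees concern one leading eigenvector and assume a spectral gap. Without assuming that an eigenvector is sparse, Iakovidis and Pensia \cite{IP26} solve a constant factor certification problem for $s$-sparse PCA in time $O(d^2+ds^{O(\log s)})$, by searching the graph of large entries. Our first step shares with \cite{KSTZ26,IP26} the idea of starting from every coordinate, and with \cite{IP26} the use of large entries.

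\paragraph{Local algorithms.}
Our coordinate updates are in the spirit of the push method of \cite{ACL06}, and $\ell_1$ penalties are used to obtain locality in \cite{FRS19}. Those works concern graph Laplacians, whereas our matrices are signed and our shifted systems are indefinite. Complex shifted resolvents are standard spectral filters \cite{Pol09}, and we compute ours by forward-backward splitting \cite{LM79}.

\subsection{Notation}

We write $\|\cdot\|=\|\cdot\|_2$ for the Euclidean and spectral norms, $x(i)$ for the entries of a vector, and $e_i$ for the standard basis vectors. For an index set $S$, its complement is $\ov S$ and its coordinate projection is $P_S$. We write $\iota=\sqrt{-1}$, and identify a scalar with that multiple of the identity. Throughout, $1\le k<\min\{n,d\}$ and
\[
\sigma:=\sigma_{k+1}=\|A-A_k\|.
\]
We discard zero rows and columns, so $n+d\le2\nnz(A)$. Running times count exact arithmetic operations, and as usual we charge $\poly(t)$ for the SVD of a matrix with at most $t$ rows and columns. After a bucket sort, any entry of $A$ can be looked up in $O(\log(n+d))$ time.

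\section{Preliminaries}

\subsection{\textsf{CountSketch} and Norm Estimation}

\begin{lemma}[Subspace embedding \cite{CW13,MM13,NN13}]\label{lem:cs}
Let $\alpha,\delta\in(0,1)$ and fix a subspace of $\R^n$ of dimension at most $t$. A \textsf{CountSketch} matrix $\Omega$ with $O(t^2/(\alpha^2\delta))$ rows satisfies $\|\Omega y\|^2=(1\pm\alpha)\|y\|^2$ for all $y$ in the subspace, with probability at least $1-\delta$. It has one nonzero entry per column.
\end{lemma}

\begin{lemma}[Lanczos method \cite{KW92}]\label{lem:lanczos}
Let $B$ have $d$ columns and let $\gamma,\delta\in(0,1)$. Using $q=O(\gamma^{-1/2}\log(d/\delta))$ products with $B$ and $B^\top$ and $O(qd)+\poly(q)$ further time, one can find $U$ such that $\|B\|^2\le U\le(1+\gamma)\|B\|^2$ with probability at least $1-\delta$.
\end{lemma}

\subsection{Polynomials}

Let $\mathcal T_t$ be the Chebyshev polynomial of degree $t$, rescaled to the interval $[0,1]$. We use three classical facts. First, $|\mathcal T_t|\le1$ on $[0,1]$, and $\mathcal T_t\ge\frac12e^{\Omega(t\sqrt\gamma)}$ on $[1+\gamma,\infty)$ for $\gamma\le1$. Second, the Chebyshev coefficients of a polynomial $f$ are at most $2\max_{[0,1]}|f|$ in magnitude. Third, by the Markov brothers' inequality, $\max|f'|\le2(\deg f)^2\max|f|$ on any interval of length at least $1$. We also need a standard bounded step polynomial.

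\begin{lemma}\label{lem:step}
Let $0<\gamma\le1/10$, $0<\xi\le1/4$ and $c\in\{3,4\}$. There is a polynomial $p_c$ of degree $O(\gamma^{-1/2}\log(1/\xi))$ that maps $[0,1+\gamma]$ into $[0,1]$, is at most $\xi$ on $[0,1-c\gamma]$, and is at least $1/2$ on $[1-(c-1)\gamma,1+\gamma]$.
\end{lemma}
\begin{proof}
The substitution $x=(1+\gamma)\cos^2(\phi/2)$ identifies polynomials in $x$ with even trigonometric polynomials. The two intervals are $\Omega(\sqrt\gamma)$ apart in $\phi$, so some even $O(\gamma^{-1/2})$-Lipschitz function with values in $[1/6,5/6]$ equals $1/6$ on the first and $5/6$ on the second. Jackson's theorem approximates it within $1/6$ in degree $O(\gamma^{-1/2})$. Compose the approximation with the polynomial that sends $y$ to the probability that a majority of $O(\log(1/\xi))$ coins of bias $y$ are heads, and apply Hoeffding's inequality.
\end{proof}

\section{Sparse Singular Vectors}\label{sec:exact}

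In this section we prove Theorem \ref{thm:main}. We assume $\eps\le1/5$ and obtain error $(1+8\eps)\sigma$, which suffices after rescaling $\eps$. Let
\[
M=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix},\qquad z_j=\frac1{\sqrt2}\begin{pmatrix}u_j\\v_j\end{pmatrix},\qquad m=2sk.
\]
Then $Mz_j=\sigma_jz_j$, and $M\preceq\sigma$ on the orthogonal complement of $z_1,\dots,z_k$. Let $K$ be the union of the supports of $z_1,\dots,z_k$. Since $A_k$ does not contribute to the columns of $M$ outside $K$,
\begin{equation}\label{eq:K}
|K|\le m,\qquad\|MP_{\ov K}\|\le\sigma.
\end{equation}
The indices of $M$ consist of the $n$ row indices and the $d$ column indices of $A$. Let $R$ be the smaller of these two sets.

If $n+d\le m$ we take an SVD of $A$. Otherwise, let $H_0$ index the $m$ columns of $M$ of largest norm, and set
\[
\mu=\max\Big\{\max_{i\notin H_0}\|Me_i\|,\ \|P_{H_0}MP_{\ov{H_0}}\|_F/\sqrt{2m}\Big\}>0.
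\]
Both are computable in $O(\nnz(A))$ time.

\begin{lemma}\label{lem:scale}
We have $\mu\le\sigma$ and $\|MP_{\ov{H_0}}\|\le\sigma\sqrt{m+1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:K}, at most $m$ columns have norm above $\sigma$, so no column outside $H_0$ does. The columns in $K\setminus H_0$ thus have squared Frobenius norm at most $m\sigma^2$ in total. The columns outside $K\cup H_0$ have spectral norm at most $\sigma$, so their restriction to the $m$ rows in $H_0$ has squared Frobenius norm at most $m\sigma^2$. Both claims follow.
\end{proof}

We rescale $A$ so that $\mu=1$. Then
\begin{equation}\label{eq:norm}
\sigma\ge1,\qquad\|Me_i\|\le1\ \text{ for }i\notin H_0,\qquad\|P_{H_0}MP_{\ov{H_0}}\|_F^2\le2m.
\end{equation}

\subsection{Approximation from a Submatrix}

We first say which coordinates need to be found.

\begin{definition}\label{def:good}
An index $j$ is an \emph{outlier} if $\sigma_j\ge(1+3\eps)\sigma$, which implies $j\le k$. A set $W\supseteq H_0$ is \emph{good} if every outlier $j$ satisfies
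\[
\sigma_j\|P_{\ov W}z_j\|\le\kappa:=\frac{\eps^2}{4m^2}.
\]
\end{definition}

The submatrix on a good set may have spurious singular components among its top $k$, and subtracting these from $A$ can increase the spectral norm. This does not affect the output $Z$. For the output $\hat A$ we screen them out, which is our only use of randomness.

\begin{lemma}\label{lem:finish}
Suppose that $\sigma\ge1$ and that a good set $W$ is given. In time $O(\nnz(A))+\poly(|W|)$ we can find an orthonormal $Z\in\R^{d\times k}$ with $\|A-AZZ^\top\|\le(1+6\eps)\sigma$ deterministically, and an $\hat A$ of rank at most $k$ with $\|A-\hat A\|\le(1+8\eps)\sigma$ with probability $0.99$. Both have $O(|W|)$ nonzero rows and columns.
\end{lemma}
\begin{proof}
Let $S$ and $T$ be the row and column indices in $W$, enlarging $W$ if necessary so that $|S|,|T|\ge k$. Compute the top $k$ singular triples $(\vartheta_a,x_a,y_a)$ of the $S\times T$ submatrix, and pad the vectors with zeros. The vectors $q_a=(x_a,y_a)/\sqrt2$ are top $k$ eigenvectors of $\tilde M=P_WMP_W$. By interlacing, its other eigenvalues are at most $\sigma$. Let $J_0=\{a:\vartheta_a>(1+4\eps)\sigma\}$, and write $Y_J$ for the matrix with columns $y_a$, $a\in J$. We claim that
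\begin{equation}\label{eq:proj}
\|A(I-Y_JY_J^\top)\|\le(1+6\eps)\sigma\qquad\text{whenever }J_0\subseteq J\subseteq[k].
\end{equation}
Consider $j$ with $\sigma_j\ge(1+5\eps)\sigma$. By Lemma \ref{lem:scale},
\[
\|(\sigma_j-\tilde M)z_j\|=\|\sigma_jP_{\ov W}z_j+P_WMP_{\ov W}z_j\|\le(1+\sqrt{m+1})\kappa\le2m\kappa.
\]
The projection $Q=I-\sum_{a\in J}q_aq_a^\top$ commutes with $\tilde M$, and $\tilde M\preceq(1+4\eps)\sigma$ on its range. Hence
\[
\sigma_j\|Qz_j\|\le\frac{\sigma_j}{\sigma_j-(1+4\eps)\sigma}\cdot2m\kappa\le\frac{4m\kappa}\eps=\frac\eps m.
\]
The lower block of $\sqrt2Qz_j$ is $v_j$ minus a vector in the range of $Y_J$, so $\sigma_j\|(I-Y_JY_J^\top)v_j\|\le\sqrt2\eps/m$. There are at most $k\le m/2$ such $j$, so together they contribute at most $\eps\le\eps\sigma$ to \eqref{eq:proj}. The remaining part of $A$ has norm at most $(1+5\eps)\sigma$. This proves \eqref{eq:proj}, and we take $Z=Y_{[k]}$.

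Next fix $a\in J_0$, and let $\rho=(M-\vartheta_a)q_a=P_{\ov W}Mq_a$, which is orthogonal to $q_a$. Write $q_a=q'+q''$, where $q'$ is the projection onto the span of the outlier vectors $z_j$. As $W$ is good, $\|P_{\ov W}Mq'\|\le\sqrt k\kappa$ and $\|P_{\ov W}q'\|\le\sqrt k\kappa/\sigma$. Therefore
\[
\eps\sigma\|q''\|^2\le\langle q'',(\vartheta_a-M)q''\rangle=-\langle q'',\rho\rangle=\langle q',\rho\rangle\le\sqrt k\kappa\|\rho\|/\sigma,
\]
and by Lemma \ref{lem:scale} and the AM--GM inequality,
\[
\|\rho\|\le\sqrt k\kappa+\sigma\sqrt{m+1}\,\|q''\|\le\sqrt k\kappa+\frac{(m+1)\sqrt k\kappa}{2\eps}+\frac{\|\rho\|}2.
\]
Thus $\|\rho\|\le2m\sqrt k\kappa/\eps\le\eps/(4\sqrt k)$, and so $\|P_{\ov S}Ay_a\|\le\eps/(2\sqrt k)$ for all $a\in J_0$.

Compute $\Omega P_{\ov S}AP_T$ for a \textsf{CountSketch} matrix $\Omega$ with $O(k)$ rows. By Lemma \ref{lem:cs} with $t=1$ and a union bound, this gives all $k$ norms $\|P_{\ov S}Ay_a\|$ within a factor of $2$, with probability $0.99$. Let $J$ consist of those $a$ whose estimate is at most $\eps/\sqrt k$. Then $J\supseteq J_0$ and $\|P_{\ov S}AY_J\|\le2\eps$. By \eqref{eq:proj}, the matrix
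\[
\hat A=P_SAY_JY_J^\top=\sum_{a\in J}\vartheta_ax_ay_a^\top
\]
has error at most $(1+8\eps)\sigma$.
\end{proof}

\subsection{Singular Vectors with Very Large Singular Value}

Very large singular values can be handled directly. Set
\[
\Lambda=2m/\kappa,\qquad H_1=\{i\notin H_0:\|P_{H_0}Me_i\|>\kappa/(2\sqrt m)\}.
\]
The set $H_1$ is found in one pass, and $|H_1|\le8m^2/\kappa^2$ by \eqref{eq:norm}.

\begin{lemma}\label{lem:large}
If $j\le k$ and $\sigma_j>\Lambda$, then $\sigma_j\|P_{\ov{H_0\cup H_1}}z_j\|\le\kappa$.
\end{lemma}
\begin{proof}
For $i\notin H_0$ we have $\sigma_j|z_j(i)|=|\langle Me_i,z_j\rangle|\le1$. Hence $\|P_{\ov{H_0}}z_j\|\le\sqrt m/\Lambda=\kappa/(2\sqrt m)$. If also $i\notin H_1$, splitting the same inner product over $H_0$ and $\ov{H_0}$ gives $\sigma_j|z_j(i)|\le\kappa/\sqrt m$. Finally, $z_j$ has at most $m$ nonzero entries.
\end{proof}

\subsection{Hitting the Supports}

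We now construct the set $H$ from the overview. Let
\[
\theta=\frac1{16s},\qquad p=\left\lceil\frac1{\eps\theta^2}\right\rceil=O(s^2/\eps).
\]

\begin{definition}
Let $H\supseteq H_0$ and $\beta\in[0,1]$. An \emph{$(H,i,\beta)$-certificate} is a real vector $x$, supported outside $H_0$, with $\|x\|_1\le p$, whose residual $r=e_i-x+\beta Mx$ satisfies $\|P_{\ov H}r\|_\infty\le1/(4s)$.
\end{definition}

A certificate remains valid when $H$ grows. Let $M'$ be obtained from $M$ by zeroing the rows and columns in $H_0$ and all entries of magnitude below $1/(2p)$. We compute $M'$ once. By \eqref{eq:norm}, each of its columns has at most $4p^2$ nonzero entries.

\begin{lemma}[Local probe]\label{lem:probe}
Given $H\supseteq H_0$, $i\notin H$ and $\tau\ge1$, a deterministic algorithm running in time $O(p^3)$ does one of the following:
\begin{enumerate}[label={(\alph*)}]
\item it correctly reports that an $(H,i,\beta)$-certificate exists for every $\beta\in[0,(1-\eps)/\tau]$;
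\item it returns $x$, supported on at most $p+1$ indices outside $H$, with $x^\top Mx>\tau\|x\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $x=e_i$, and run stages $t=1,\dots,2p$ with $\beta=t(1-\eps)/(2p\tau)$. Write $r'=e_i-x+\beta M'x$. Within a stage, as long as some $l\notin H$ has $|r'(l)|\ge2\theta$, perform the \emph{push}
\[
x\gets x+\theta\operatorname{sign}(r'(l))\,e_l.
\]
If the total number of pushes reaches $p$, stop and return $x$. If all stages finish, report (a).

At all times $x$ is supported outside $H$ and $\|x\|_1\le1+p\theta\le2p\theta\le p$. Consequently, for the true residual $r=e_i-x+\beta Mx$,
\begin{equation}\label{eq:push}
\|Mx\|\le2p\theta,\qquad\|M'x\|\le2p\theta,\qquad\|P_{\ov H}(r-r')\|_\infty\le\theta.
\end{equation}
When a stage finishes, $\|P_{\ov H}r\|_\infty\le3\theta$. Decreasing $\beta$ by at most $1/(2p)$ changes each entry of $r$ by at most $\theta$. So the current $x$ is a certificate for every $\beta$ between the previous value and the current one. This justifies outcome (a).

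For outcome (b), consider the potential
\[
\phi=\beta\,x^\top Mx-\|x-e_i\|^2.
\]
Since $M$ has zero diagonal, $\phi$ starts at $0$, and adding $ce_l$ to $x$ changes it by $2c\,r(l)-c^2$. At a push, \eqref{eq:push} shows that $r(l)$ has the sign of $r'(l)$ and magnitude at least $\theta$. Hence $\phi$ increases by at least $\theta^2$. Moreover, $\phi\ge0$ implies $x^\top Mx\ge0$, so moving to the next stage does not decrease $\phi$. After $p$ pushes we therefore have $\phi\ge1/\eps$. If $x^\top Mx\le\tau\|x\|^2$ held, we would instead have
\[
\phi\le-\eps\|x\|^2+2\|x\|-1<1/\eps.
\]

For the running time, we maintain $x$ and $M'x$ in arrays, at a cost of $O(p^2)$ per push. An index $l$ can be pushed only if $l=i$, or $x(l)\ne0$, or $|(M'x)(l)|\ge2\theta$. By \eqref{eq:push} there are $O(p^2)$ such indices. We keep them in a doubly linked list, which we scan after each push and at the start of each stage. At the end we reset the $O(p^3)$ array entries that were touched.
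\end{proof}

\begin{lemma}\label{lem:hit}
In time $O(\nnz(A)+|R|p^3)$ we can find a set $H\supseteq H_0$ of size $\poly(m/\eps)$ such that an $(H,i,1/\sigma_j)$-certificate exists for every $i\in R\setminus H$ and every outlier $j$.
\end{lemma}
\begin{proof}
Start with $H=H_0$ and $\tau=1$. Go through $i\in R$ once, applying Lemma \ref{lem:probe} whenever $i\notin H$. On outcome (b), add $i$ and $\supp(x)$ to $H$. After $m+1$ outcomes (b) at the same value of $\tau$, multiply $\tau$ by $1+\eps$.

If $\tau\ge\sigma$, then by \eqref{eq:K} each outcome (b) adds a new element of $K$ to $H$. This can happen at most $m$ times. So $\tau$ is increased only when $\tau<\sigma$, and $\tau\le(1+\eps)\sigma$ always. For an outlier $j$ this gives $1/\sigma_j\le(1-\eps)/\tau$. Every $i\in R$ outside the final set $H$ had outcome (a), so the certificates exist.

Outcome (b) implies $\tau<\|Mx\|/\|x\|\le\|x\|_1/\|x\|\le\sqrt{p+1}$. It therefore occurs $O(m\eps^{-1}\log p)$ times in all, and adds $O(p)$ indices each time.
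\end{proof}

\subsection{Completing the Supports}

For real $\lambda$ and $\eta\in(0,1]$, define the filter
\[
F_\lambda=\sum_{j=1}^k\frac{\eta}{\eta+\iota(\sigma_j-\lambda)}\,z_jz_j^\top.
\]
This complex matrix is symmetric and supported on $K\times K$. It satisfies $\|F_\lambda\|\le1$ and $\|(M-\lambda)F_\lambda\|\le\eta$. Although it is defined using the unknown vectors $z_j$, its columns can be computed locally.

\begin{lemma}[Local filter]\label{lem:filter}
Fix $\eta\in(0,1]$. After $O(\nnz(A))$ preprocessing, given any index $i$ and any $\lambda\in[\sigma+\eps,2\Lambda]$, we can deterministically compute a sparse vector $\tilde x$ with
\[
\|\tilde x-F_\lambda e_i\|\le4\sqrt{\eta/\eps}
\]
in time $\poly(m,1/\eps,1/\eta)\log(n+d)$.
\end{lemma}
\begin{proof}
Write $M=M_0+M_1$ with $M_0=P_{H_0}MP_{H_0}$. The norm of $M_0$ can be arbitrarily large, but $\|M_1\|\le2\sigma\sqrt{m+1}$ by Lemma \ref{lem:scale}. As $\sigma\le\lambda\le2\Lambda$, we get $\|M_1-\lambda\|\le D:=6m\Lambda$. Set
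\[
h=\frac\eta{\eta^2+D^2},\qquad\zeta=\frac{\eta^2}{\sqrt m}.
\]
Let $\mathcal S$ be the map on complex vectors that applies $(I+\iota hM_0)^{-1}$ to the coordinates in $H_0$, and replaces each other coordinate $c$ by its soft threshold $c\max\{0,1-h\zeta/|c|\}$. Both operations are nonexpansive and fix $0$, so the same holds for $\mathcal S$. Define
\[
\Phi(x)=\mathcal S\big(x-h\eta(x-e_i)-\iota h(M_1-\lambda)x\big).
\]
The linear part of the argument is a normal matrix whose squared norm is at most $(1-h\eta)^2+h^2D^2=1-h\eta$. So $\Phi$ is a contraction, and has a unique fixed point $x$.

\paragraph{The fixed point.}
By the definition of $\mathcal S$, the equation $x=\Phi(x)$ gives
\begin{equation}\label{eq:fixed}
\big(\eta+\iota(M-\lambda)\big)x=\eta e_i-g.
\end{equation}
Here $g$ vanishes on $H_0$, $\|g\|_\infty\le\zeta$, and $g(l)=\zeta x(l)/|x(l)|$ whenever $l\notin H_0$ and $x(l)\ne0$. In particular, $x^*g$ is real and nonnegative. Multiply \eqref{eq:fixed} by $x^*$. The real part gives $\eta\|x\|^2\le\eta|x(i)|$, so $\|x\|\le1$. The imaginary part gives
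\[
|x^*(M-\lambda)x|\le\eta.
\]
Let $\Pi$ project onto the span of $z_1,\dots,z_k$. Then $\|\Pi g\|\le\|P_Kg\|\le\eta^2$, and \eqref{eq:fixed} gives $\Pi x=F_\lambda(e_i-\Pi g/\eta)$. Hence
\[
\|\Pi x-F_\lambda e_i\|\le\eta,\qquad\|(M-\lambda)\Pi x\|\le2\eta.
\]
Now $\Pi$ commutes with $M$, and $\lambda-M\succeq\eps$ on its kernel. So $x_\perp=x-\Pi x$ satisfies
\[
\eps\|x_\perp\|^2\le x_\perp^*(\lambda-M)x_\perp=x^*(\lambda-M)x-(\Pi x)^*(\lambda-M)\Pi x\le3\eta.
\]
Thus $\|x-F_\lambda e_i\|\le\eta+\sqrt{3\eta/\eps}$, and it suffices to compute $x$ within distance $\eta$.

\paragraph{Computing the fixed point.}
Let $x_0=0$ and $x_{t+1}=\Phi(x_t)$. Then $\|x_t-x\|\le(1-h\eta)^{t/2}$, so $O(\log(2/\eta)/(h\eta))$ iterations suffice. Also $\|x_t\|\le2$, so the argument of $\mathcal S$ always has norm at most $3$. Every iterate therefore has at most $L=m+9/(h\zeta)^2$ nonzero entries, and $\ell_1$ norm at most $2\sqrt L$.

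An index $l\notin H_0\cup\supp(x_t)\cup\{i\}$ belongs to $\supp(x_{t+1})$ only if $|(M_1x_t)(l)|>\zeta$. This requires $|M_1(l,l')|>\zeta/(2\sqrt L)$ for some $l'\in\supp(x_t)$. The columns of $M_1$ have squared norm at most $2m$ by \eqref{eq:norm}, so each has at most $8mL/\zeta^2$ entries this large. We list these entries during preprocessing. In each iteration we then have polynomially many candidates for $\supp(x_{t+1})$, and we compute $x_{t+1}$ exactly on them by looking up entries of $M$.
\end{proof}

We now close $H$ under the large entries of each filter. The idea is that the part of an outlier vector left outside the closure is itself nearly an eigenvector. It is sparse and avoids $H$, so the certificates force it to be tiny.

\begin{lemma}\label{lem:close}
Given the set $H$ of Lemma \ref{lem:hit}, we can deterministically find a good set of size $\poly(m/\eps)$ in time $O(\nnz(A))+\poly(m/\eps)\log(n+d)$.
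\end{lemma}
\begin{proof}
Let $\gamma=\kappa/(54spm\Lambda)$ and $\eta=\eps\gamma^2/16$, so that the error in Lemma \ref{lem:filter} is $\gamma$. For each multiple $\lambda$ of $\gamma\eta$ in $[1,2\Lambda]$, run the following search. Start with $W_\lambda=H$. For each $i\in W_\lambda$, including those added along the way, compute the vector $\tilde x$ of Lemma \ref{lem:filter}, and add to $W_\lambda$ every $l$ with $|\tilde x(l)|>\gamma$. If more than $m$ indices are added, or if a call exceeds the time bound of Lemma \ref{lem:filter}, abandon the search and set $W_\lambda=H$. Output
\[
W=H\cup H_1\cup\bigcup_\lambda W_\lambda.
\]
The size and time bounds are immediate. By Lemma \ref{lem:large}, it remains to check Definition \ref{def:good} for an outlier $j$ with $\sigma_j\le\Lambda$.

Choose a grid point $\lambda\in[\sigma_j,\sigma_j+\gamma\eta]$. Then $\lambda\ge\sigma+\eps$, so Lemma \ref{lem:filter} applies. Every added index $l$ has $F_\lambda(l,i)\ne0$ for some $i$ and thus lies in $K$, so this search is not abandoned. When it ends, $|F_\lambda(l,i)|\le2\gamma$ for all $i\in W_\lambda$ and $l\notin W_\lambda$. Put $P=P_{\ov{W_\lambda}}$. Since $F_\lambda$ is symmetric and supported on $K\times K$, we get $\|F_\lambda P-PF_\lambda\|\le2m\gamma$. Also $\|F_\lambda z_j-z_j\|\le\gamma$. Let
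\[
w=Pz_j,\qquad\hat w=F_\lambda w,\qquad\xi=3m\gamma.
\]
It follows that
\begin{equation}\label{eq:what}
\|\hat w-w\|\le\xi,\qquad\|(M-\sigma_j)\hat w\|\le2\eta\le\xi.
\end{equation}

Let $\omega=\|P_Rw\|_\infty$. The vector $w$ has at most $s$ nonzero entries in each of $R$ and $\ov R$, so $\|P_Rw\|\le\sqrt s\,\omega$. Since $\hat w$ is a combination of $z_1,\dots,z_k$, we have $\|P_R\hat w\|=\|P_{\ov R}\hat w\|$. Hence $\|P_{\ov R}w\|\le\sqrt s\,\omega+2\xi$, and
\[
\|w\|_1\le2s\omega+2\sqrt s\,\xi.
\]
For $i\in R\setminus H$, take an $(H,i,1/\sigma_j)$-certificate $x$ with residual $r$. Then $\|r\|\le1+2p$ by \eqref{eq:norm}, and
\[
\hat w(i)=r^\top w+r^\top(\hat w-w)+x^\top(I-M/\sigma_j)\hat w.
\]
As $w$ vanishes on $H$, \eqref{eq:what} gives
\[
|w(i)|\le\xi+\frac{\|w\|_1}{4s}+(1+2p)\xi+p\xi\le\frac\omega2+4p\xi.
\]
Maximizing over $i$ shows that $\omega\le8p\xi$. Therefore $\|w\|\le\|w\|_1\le18sp\xi=\kappa/\Lambda$, and $\sigma_j\|P_{\ov W}z_j\|\le\kappa$.
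\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemmas \ref{lem:hit}, \ref{lem:close} and \ref{lem:finish} in turn. We have $|R|p^3=O(\min\{n,d\}s^6/\eps^3)$. The remaining logarithm is absorbed by $t\log(n+d)\le t^2+\log^2(n+d)\le t^2+O(\nnz(A))$, with $t=\poly(m/\eps)$.
\end{proof}

\section{Approximately Sparse Singular Vectors}\label{sec:robust}

We now prove Theorem \ref{thm:robust}. In this section $K$ and $m$ are as in that theorem, and all other parameters are defined afresh. The matrices $A_k$ and $A-A_k$ have orthogonal column spaces, so \eqref{eq:hyp} gives $\|AP_{\ov K}\|^2\le2\sigma^2$.

\subsection{Approximation from a Set of Columns}

For $T\subseteq[d]$ with $|T|\ge k$, the procedure $\textsc{Solve}(T)$ draws a subspace embedding $\Omega$ for the range of $AP_T$, with $\alpha=\eps/(4k)$. It returns the matrix $Y$ of the top $k$ right singular vectors of $\Omega AP_T$, taken to be supported on $T$. By Lemma \ref{lem:cs}, this takes time $O(\nnz(A))+\poly(|T|,1/\eps,1/\delta)$ for failure probability $\delta$. We condition on the success of the embedding.

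Let $Y_\perp$ contain the remaining right singular vectors supported on $T$. There are a symmetric $\Delta$ and a diagonal $\Theta$ such that
\begin{equation}\label{eq:ritz}
P_TA^\top(I+\Delta)AY_\perp=Y_\perp\Theta,\qquad\|\Delta\|\le\alpha,\qquad0\preceq\Theta\preceq(1+\alpha)\sigma^2.
\end{equation}
In particular, $\|AY_\perp\|^2\le\frac{1+\alpha}{1-\alpha}\sigma^2\le(1+\eps)\sigma^2$. The next lemma shows that the mass missed by $T$ affects the error only to second order.

\begin{lemma}\label{lem:ritz}
Let $\nu_0\ge\sigma^2>0$, and let $l$ be the number of $j$ with $\sigma_j^2>\nu_0$. If $\|A_lP_{\ov T}\|^2\le2\eps\sigma^2$, then $\|A(I-YY^\top)\|^2\le\nu_0/(1-12\eps)$.
\end{lemma}
\begin{proof}
Put $\omega=\|A(I-YY^\top)\|^2$, $g=(\omega-\nu_0)/2$ and $\nu=\omega-g$. Suppose for contradiction that $g>6\eps\omega$. Let $G=A^\top A$, and let $V$ and $\Sigma$ contain the right singular vectors and singular values with $\sigma_j^2>\nu$. There are at most $k$ of them, and $\|\Sigma V^\top P_{\ov T}\|^2\le2\eps\sigma^2$. Set
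\[
D_1=\Sigma^2-\nu\succ0,\qquad D_2=\nu-\Theta\succeq g-\alpha\sigma^2\succeq2g/3,\qquad N=V^\top Y_\perp.
\]
Since $G\preceq\nu+VD_1V^\top$ and $I-YY^\top=Y_\perp Y_\perp^\top+P_{\ov T}$,
\begin{equation}\label{eq:g}
g\le\|D_1^{1/2}N\|^2+2\eps\sigma^2.
\end{equation}

The form $\omega-G$ is positive semidefinite on the orthogonal complement of $Y$. By \eqref{eq:ritz},
\[
Y_\perp^\top(\omega-G)Y_\perp\preceq\omega-\frac\Theta{1+\alpha}\preceq D_2+g+\alpha\sigma^2\preceq3D_2.
\]
For a unit vector $x$ supported outside $T$ and any $c$, the Cauchy--Schwarz inequality for this form gives $(x^\top GY_\perp c)^2\le3\omega\,c^\top D_2c$. As $\|V^\top P_{\ov T}\|^2\le2\eps$, we may write
\[
V^\top P_{\ov T}GY_\perp=E_1D_2^{1/2},\qquad\|E_1\|^2\le6\eps\omega.
\]
Splitting $\Sigma^2N=V^\top GY_\perp$ over $T$ and $\ov T$ and using \eqref{eq:ritz}, we obtain the Sylvester equation
\[
D_1N+ND_2=E_1D_2^{1/2}+E_2,\qquad E_2=-V^\top P_TA^\top\Delta AY_\perp.
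\]
Its solution is unique, so $N=N_1+N_2$, where $N_1$ and $N_2$ solve it for the two terms on the right.

For the first term,
\[
D_1^{1/2}N_1=\int_0^\infty D_1^{1/2}e^{-tD_1}E_1D_2^{1/2}e^{-tD_2}\,dt.
\]
For $D\succ0$ and a unit vector $x$ we have $\int_0^\infty\|D^{1/2}e^{-tD}x\|^2dt=1/2$. Cauchy--Schwarz thus gives $\|D_1^{1/2}N_1\|^2\le\|E_1\|^2/4\le1.5\eps\omega$.

For the second term, $\|AP_Tv_j\|\le\sigma_j+\sqrt\omega\le3\sigma_j$, so row $j$ of $E_2$ has norm at most $3\alpha\sigma_j\sqrt\omega$. Row $j$ of $N_2$ is that row times $(\sigma_j^2-\nu+D_2)^{-1}$. Hence row $j$ of $D_1^{1/2}N_2$ has squared norm at most
\[
\frac{9\alpha^2\omega\sigma_j^2}{\sigma_j^2-\nu+2g/3}\le9\alpha^2\omega\cdot\frac{3\omega}{2g}\le\frac{0.15\eps\omega}k.
\]
Now \eqref{eq:g} gives $g\le2(1.5+0.15)\eps\omega+2\eps\omega<6\eps\omega$, a contradiction.
\end{proof}

\subsection{Enlarging the Set of Columns}

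Given the current solution, we next find the important coordinates of all singular vectors down to just below the current error. The number of coordinates added does not depend on $|T|$, which allows us to repeat the step.

\begin{lemma}\label{lem:expand}
Let $Y=\textsc{Solve}(T)$, $B=A(I-YY^\top)$, $U\ge\|B\|^2$, $0<\gamma\le1/10$ and $\kappa,\delta\in(0,1)$. For some $q=\Theta(\gamma^{-1/2}\log(d/\kappa))$, in time $O(q\nnz(A))+\poly(q,|T|)$ we can find $T'\supseteq T$ with $|T'\setminus T|\le\poly(m,q,1/\kappa,1/\delta)$ and the following property. If $(1-4\gamma)U\ge\sigma^2>0$, then with probability at least $1-\delta$,
\[
\sigma_j|v_j(i)|\le\kappa\sqrt U\qquad\text{for all }i\in K\setminus T'\text{ and all }j\text{ with }\sigma_j^2\ge(1-2\gamma)U.
\]
\end{lemma}
\begin{proof}
Scale so that $U=1$. Let $C=B^\top B$, whose spectrum lies in $[0,1]$. Let $X$ have the columns $Ay/\|\Omega Ay\|$, over the columns $y$ of $Y$ with $Ay\ne0$. Then $\Omega X$ has orthonormal columns, so the singular values of $X$ lie in $[1/2,2]$. Its range is that of $AY$.

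Let $\xi=\kappa/(4d)$, and take $p_3,p_4$ from Lemma \ref{lem:step}. Choose $q\ge\gamma^{-1/2}$ at least as large as their degrees, with $\mathcal T_q(1+\gamma)\ge1/\xi$. For independent standard Gaussian vectors $g,g_0,\dots,g_q$, compute
\[
y=p_4(C)g+\sum_{t=0}^q\mathcal T_t(C)B^\top Xg_t.
\]
With Clenshaw's recurrence, this takes $O(q)$ products with each of $A$, $Y$ and their transposes. We form $T'$ by adding the $L$ largest coordinates of $y$ in magnitude, where $L$ is chosen below.

The entry $y(i)$ is a centered Gaussian with variance
\[
\ell_i^2=\|e_i^\top p_4(C)\|^2+\sum_{t=0}^q\|e_i^\top\mathcal T_t(C)B^\top X\|^2.
\]
At most $k$ eigenvalues of $C$ exceed $\sigma^2\le1-4\gamma$. Hence $\sum_i\ell_i^2\le k+d\xi^2+4k(q+1)=O(kq)$.

Fix $j$ with $\lambda=\sigma_j^2\ge1-2\gamma$, and let $w=B^\top u_j=\sigma_j(I-YY^\top)v_j$. Then $\|w\|\le1$, and $w$ agrees with $\sigma_jv_j$ outside $T$. The vector $(\lambda-BB^\top)u_j=AYY^\top A^\top u_j$ lies in the range of $X$ and has norm at most $\max\{\lambda,1\}$. Multiplying it by $B^\top$ gives
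\[
(\lambda-C)w=B^\top Xb\qquad\text{for some }b\text{ with }\|b\|\le3\lambda.
\]
Let $h=p_3/p_3(\lambda)$ if $\lambda\le1+\gamma$, and $h=\mathcal T_q/\mathcal T_q(\lambda)$ otherwise. In both cases $h(\lambda)=1$, and $|h|\le4p_4+2\xi$ on $[0,1]$. The polynomial $f(x)=(1-h(x))/(\lambda-x)$ satisfies $\lambda|f|=O(q^2)$ on $[0,1]$. This follows from the Markov brothers' inequality on $[0,1+\gamma]$ in the first case, and from $\lambda/(\lambda-1)=O(1/\gamma)$ in the second. We have
\[
w=h(C)w+f(C)B^\top Xb.
\]
Expanding $f$ in the Chebyshev basis gives $|w(i)|\le(4\ell_i+2\xi)+O(q^3)\ell_i$. So every $i\notin T$ with $\sigma_j|v_j(i)|>\kappa$ has $\ell_i=\Omega(\kappa/q^3)$.

With probability $1-\delta/2$, all $i\in K$ have $|y(i)|\ge\delta\ell_i/(2m)$. With probability $1-\delta/2$, we have $\|y\|^2=O(kq/\delta)$. When both hold, every $i\in K$ with $\ell_i=\Omega(\kappa/q^3)$ is among the $L=O(km^2q^7/(\kappa^2\delta^3))$ largest coordinates of $y$.
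\end{proof}

\subsection{Lowering the Error}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
If $d\le m/\eps$, return $\textsc{Solve}([d])$. Otherwise $\sigma>0$, since $A$ has no zero columns, and $\log(m/\eps)\le\log d$.

Let $T$ consist of the $m$ columns of largest norm, and let $Y=\textsc{Solve}(T)$. As in Lemma \ref{lem:scale}, $\|AP_{\ov T}\|^2\le2(m+1)\sigma^2$, so $\|A(I-YY^\top)\|^2\le6m\sigma^2$. Lemma \ref{lem:lanczos} gives an upper bound $U\le12m\sigma^2$ on this squared error. Set $\kappa=\eps/(10m^2)$ and $\gamma=1/10$. While $\gamma\ge48\eps$, perform the following round.
\begin{enumerate}[label={(\arabic*)}]
\item Compute $T'$ by Lemma \ref{lem:expand}, and let $Y'=\textsc{Solve}(T')$.
\item Compute an upper bound $U'$ on $\|A(I-Y'Y'^\top)\|^2$ that is tight within a factor of $1+\gamma/4$.
\item If $U'\le(1-\gamma)U$, \emph{accept}: replace $(T,Y,U)$ by $(T',Y',U')$. Otherwise, halve $\gamma$.
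\end{enumerate}
At the end, return $Z=Y$.

Suppose that all randomized steps succeed. Then $U\ge\|A(I-YY^\top)\|^2\ge\sigma^2$ throughout. We claim that a round accepts whenever $(1-4\gamma)U\ge\sigma^2$. Let $\nu_0=(1-2\gamma)U$, and let $l\le k$ be as in Lemma \ref{lem:ritz}. By \eqref{eq:hyp} and Lemma \ref{lem:expand},
\[
\|A_lP_{\ov{T'}}\|^2\le\|A_kP_{\ov K}\|^2+\|A_lP_{K\setminus T'}\|_F^2\le\eps\sigma^2+km\kappa^2U\le2\eps\sigma^2.
\]
Since $12\eps\le\gamma/4$, Lemma \ref{lem:ritz} gives
\[
U'\le\frac{(1+\gamma/4)(1-2\gamma)}{1-\gamma/4}\,U\le(1-\gamma)U,
\]
as claimed.

Thus $U<\sigma^2/(1-4\gamma)$ whenever a value $\gamma$ is halved. The last such value is below $96\eps$, so the final squared error is $(1+O(\eps))\sigma^2$. The same inequality shows that there are $O(1)$ rounds for each value of $\gamma$ after the first, while the first value has $O(\log m)$ rounds. We stop if these limits are exceeded.

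There are $O(\log(m/\eps))$ rounds in all, so a failure probability $\delta=\Theta(1/\log(m/\eps))$ for each step suffices. The set $T$ always has size $\poly(m,1/\eps,\log d)$. A round costs $O(\nnz(A)\gamma^{-1/2}\log d)+\poly(m,1/\eps,\log d)$, and summing the geometric series gives the running time.
\end{proof}

\begin{corollary}\label{cor:explicit}
If $A$ has $s$-sparse top $k$ singular vectors, then with probability $0.9$ we can find a sparse $\hat A$ of rank at most $k$ with $\|A-\hat A\|^2\le(1+\eps)\sigma^2$ in time
\[
O\big(\nnz(A)(\eps^{-1/2}+\log(sk))\log(nd)\big)+\poly(s,k,1/\eps,\log(nd)).
\]
\end{corollary}
\begin{proof}
We may assume that $\eps$ is small and that $n+d>2sk$, so $\sigma>0$. Run the algorithm above with $m=sk$. Lemma \ref{lem:lanczos} applied to $A-AZZ^\top$ lets us rescale so that $1\le\sigma\le2$. Unless $T=[d]$, apply Lemma \ref{lem:expand} once more, with $\gamma=\eps$, with $U/(1-4\eps)$ in place of $U$, and with $\kappa$ a sufficiently small polynomial in $\eps/(sk)$. The resulting set has $\sigma_j\|P_{\ov{T'}}v_j\|=O(\sqrt s\kappa)$ for all $j$ with $\sigma_j\ge(1+O(\eps))\sigma$. Do the same for $A^\top$. Together with $H_0$, the two sets form a good set for an accuracy parameter $\Theta(\eps)$. Now apply Lemma \ref{lem:finish} and rescale $\eps$.
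\end{proof}

\section{Lower Bound for Matrix-Vector Algorithms}\label{sec:lb}

Let $\mathcal W_b$ be the law of $XX^\top$, where $X$ is a $b\times b$ matrix of independent $\mathcal N(0,1/b)$ entries. Let $W\sim\mathcal W_b$, with $b$ even, have eigenvalues $\lambda_1\le\lambda_2\le\cdots$. We use the following facts, in which $x>0$ is fixed and $b\to\infty$.
\begin{enumerate}[label={(W\arabic*)}]
\item For any algorithm making at most $b/2$ adaptive products with $W$, there is a matrix $W'\sim\mathcal W_{b/2}$, independent of the algorithm's randomness and transcript, with $\lambda_1\le\lambda_{\min}(W')/2$ \cite{BHSW20}.
\item $\Pr[b^2\lambda_1\le x]\to1-e^{-x/2-\sqrt x}$ and $\Pr[\|W\|\le5]\to1$ \cite{Ede88}.
\item $\Pr[b^2\lambda_2\le x]\le O(x)+o(1)$. This follows by interlacing from the bound $\Pr[\sigma_{\min}(G)\le t/\sqrt b]\le O(t^2)+e^{-\Omega(b)}$ for a $b\times(b-1)$ standard Gaussian matrix $G$ \cite[Theorem 1.1]{RV09}.
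\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Fix a small constant $x>0$, and then a large constant $t$. Choose an even $b=\Theta(\min\{s,1/\sqrt\eps\})$ with $b\le s$ and $x/(5b^2)\ge3\eps$. Define the events
\[
\mathcal E_0=\{b^2\lambda_1\ge2x,\ \|W\|\le5\},\qquad\mathcal E_1=\{b^2\lambda_1\le x,\ b^2\lambda_2\ge2x,\ \|W\|\le5\}.
\]
By (W2), $\Pr[\mathcal E_0]\ge1/2$. Let $A$ be block diagonal with $L=\lceil2t(Q+1/\eps)\rceil$ blocks. A uniformly random block, the \emph{hidden} one, equals $I-W/5$. The others are independent copies of $I-W/5$ conditioned on $\mathcal E_0$.

Run the algorithm $t$ times independently on $A$. A run \emph{touches} a block if it reads one of its rows or columns, or if its output has squared mass at least $\eps$ on it. Let $\mathcal F$ be the event that no run touches the hidden block. Conditioned on $\mathcal E_0$, the position of the hidden block is independent of $A$, and at most $L/2$ blocks are touched. Hence $\Pr[\mathcal F]\ge1/4$.

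On $\mathcal E_1$, the top singular vectors of $A$ are supported on the hidden block, and $\sigma_1\ge(1+3\eps)\sigma_2$. A correct output $z$ satisfies $\sigma_1^2(1-\langle v_1,z\rangle^2)\le(1+\eps)^2\sigma_2^2$, so $\langle v_1,z\rangle^2\ge\eps$. Therefore $\Pr[\mathcal F\cap\mathcal E_1]\le3^{-t}$.

Suppose that each run makes at most $b/(2t)$ products. By generating the other blocks ourselves and stopping as soon as the hidden block is touched, we can decide $\mathcal F$ with $b/2$ products with $W$. Then (W1)--(W3) give
\[
\Pr[\mathcal F\cap\mathcal E_1]\ge\Pr[\mathcal F]\cdot\Pr[b^2\lambda_{\min}(W')\le2x]-O(x)-o(1)\ge\Omega(\sqrt x)-O(x)-o(1).
\]
For small $x$ and large $b$, this is at least a positive constant that does not depend on $t$. For large $t$ we have a contradiction.
\end{proof}

\end{document}
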